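# Modified dispersion relations on evolving spacetimes: a nonperturbative Schrödinger limit with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-energy tests of quantum gravity search for Planck-scale terms in a Schrödinger Hamiltonian. For modified dispersion relations (MDRs) in curved spacetime, this Hamiltonian has been derived formally, at first order in the Planck length, and for a static spatial metric. We remove all three restrictions. For a charged scalar particle on a time-dependent background, we prove that the propagator of the deformed Klein–Gordon equation converges to that of the canonically quantised Hamiltonian, with error $O(1/c)$. The deformation need not be small, it may contain odd powers of the momentum, and the preferred direction may have vorticity. We also prove that the error in the Planck-scale signal is $O(1/c)$ relative to the size of the deformation, up to a remainder below any power of $1/c$. The Hamiltonian therefore describes signals far smaller than the post-Newtonian terms it omits. As an application, we estimate the nuclear quadrupole shift caused by the term linear in the momentum. If the preferred frame is that of the cosmic microwave background, published $^{21}$Ne data give $|\xi_1|\lesssim5\times10^{-6}$ in the single-particle nuclear model. This is six orders of magnitude below the equivalence-principle bound.

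## I. Introduction

Quantum gravity may alter the relation between the energy and the momentum of a particle. Most searches for such MDRs rely on high energies [2]. Some deformations, however, are best tested in the infrared, by precision experiments [3,4]. These tests need a nonrelativistic Hamiltonian whose range of validity is known.

Wagner, Varão, Lobo and Bezerra [1] obtained such a Hamiltonian in two ways:

- They quantised the nonrelativistic limit of the classical dispersion relation.
- They expanded a deformed Klein–Gordon equation in a WKB-like series.

Both routes gave

$$
\hat H=\hat H_0-\frac{\ell}{2M}\sum_{n=1}^3\xi_n(Mc)^{3-n}\hat k_{\mathcal A}^{\,n}. \tag{1}
$$

Here $\ell$ is the Planck length, $M$ the mass, and $\hat k_{\mathcal A}$ the modulus of the momentum relative to a preferred frame of velocity $\mathcal A$. Their derivation is formal, holds at first order in $\ell$, and assumes a static spatial metric. They also note that for $\xi_1\neq0$ the expansion in $\ell$ fails at small momenta.

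Later work has treated fermions [5] and the classical limit of small velocities for general dispersion relations [6]. For the undeformed Klein–Gordon equation, formal expansions on time-dependent backgrounds are available [7–9], as is a rigorous microlocal analysis [10]. The odd powers in Eq. (1) come from the square root of a degenerate spacetime operator, which these treatments of the undeformed equation do not cover. We know of no convergence theorem that includes them.

In this article we prove one. It holds on evolving backgrounds, without expanding in $\ell$, and it bounds the error in the deformation-induced signal separately. The idea is to compare the two theories as operators on spacetime. For this we combine Howland's formulation of time-dependent quantum mechanics [11] with the proper-time and resolvent descriptions of the Feynman propagator [12,13]. The main new step is an estimate for the square root.

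We then apply the Hamiltonian to nuclei. Sudarsky, Urrutia and Vucetich [14] and Myers and Pospelov [15] used clock comparisons, together with the motion of the Earth through a preferred frame, to bound local Planck-scale operators. We extend their method to the nonlocal $\xi_1$ term. This application is an estimate which depends on a nuclear model, and it is not part of the theorem.

We set $\hbar=1$ and use the signature $(-,+,+,+)$. Indices $i,j$ label spatial coordinates and $a,b$ label orthonormal triads. An asterisk denotes the adjoint.

## II. Modified dispersion relations on an evolving background

On $\mathbb R\times\mathbb R^3$ we write the metric as

$$
\mathrm ds^2=-N^2c^2\mathrm dt^2+h_{ij}(\mathrm dx^i+N^i\mathrm dt)(\mathrm dx^j+N^j\mathrm dt),\qquad N=1+\Phi/c^2. \tag{2}
$$

The unit normal to the slices is $n=(\partial_t-N^i\partial_i)/(Nc)$. The preferred direction is the unit vector

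$$
d=\gamma\,(n+c^{-1}\mathcal A^i\partial_i),\qquad \gamma=(1-\mathcal A^2/c^2)^{-1/2}. \tag{3}
$$

The particle has charge $e$ and couples to the potential $A_\mu=(-\phi_e,A_i)$.

We call a function of $(t,x)$ *regular* if it is smooth and each of its derivatives, including the zeroth, is bounded uniformly in $c$. A differential operator is regular if its coefficients are. We assume that $\Phi,N^i,h_{ij},\mathcal A^i,\phi_e,A_i$ are regular and that $h_{ij}$ is uniformly positive. All these fields may depend on time and on $c$.

Let $\pi_\mu=k_\mu-eA_\mu$, $g_\perp^{\mu\nu}=g^{\mu\nu}+d^\mu d^\nu$ and $k_\perp^2=g_\perp^{\mu\nu}\pi_\mu\pi_\nu$. Solving the MDR for the energy along $d$ brings it to the form

$$
-g^{\mu\nu}\pi_\mu\pi_\nu=M^2c^2+2M\,W(k_\perp), \tag{4}
$$

where $M$ is the physical rest mass. We assume that $W$ is real and measurable and that, for a fixed integer $\nu$,

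$$
W=w+r,\qquad w(k)=\sum_{n=1}^{\nu}w_nk^n,\qquad |w_n|\le\varepsilon,\qquad |r(k)|\le\frac{\varepsilon}{c}(1+k^2)^\nu. \tag{5}
$$

The number $\varepsilon$ measures the deformation against the nonrelativistic kinetic energy. We require only $\varepsilon\le\varepsilon_0$ for some fixed $\varepsilon_0$, which may be large. The coefficients and $\varepsilon$ may depend on $c$. Two families of examples show the scope of Eq. (5).

- **The models of Ref. [1].** Here $W$ is a combination of the terms $\ell(Mc)^nk^m(M^2c^2+k^2)^{(3-n-m)/2}/2M$, with their values at $k=0$ absorbed into the mass. Each term equals its leading monomial up to a relative $O(c^{-2})$. Hence Eq. (5) holds, and $w$ is the polynomial in Eq. (1). The infrared regime in which the $\xi_1$ term rivals the kinetic energy is $\varepsilon\sim1$.

- **All orders in $\ell$.** Let the energy along $d$ be $Mc^2F(k/Mc)$, where $F(0)=1$ and $F$ depends arbitrarily on $\ell Mc$. Suppose that $cF'(0)$ is bounded and that $F$ is bounded in $C^3$ on a fixed interval $[0,x_0]$. Taylor's theorem gives Eq. (5) with
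$$
w(k)=cF'(0)\,k+\frac{F''(0)-1}{2M}\,k^2 .
$$
Above $k=x_0Mc$, the function $W$ may be continued in any way with uniformly polynomial growth.

## III. Three obstacles to the limit

### A. Evolving slices

If $h=\det h_{ij}$ depends on time, so does the natural scalar product on the slices. The standard remedy [7,16] is to use the half-density $\Psi=h^{1/4}\psi$, which lies in the fixed space $L^2(\mathbb R^3,\mathrm d^3x)$. No time derivative of $h$ is neglected in what follows.

### B. Nonlocality in time

If $d$ has vorticity, no hypersurface is orthogonal to it. The operator $\hat k_\perp^2$ then contains time derivatives for every slicing, and its square root is in general nonlocal in time. We therefore cannot presuppose an initial-value problem. The root is also not smooth at zero, so a formal series in $1/c$ does not control it. We will work with propagators, which remain well defined.

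### C. The size of the signal

For a nucleon, $\ell Mc\sim10^{-19}$. Ordinary post-Newtonian corrections typically exceed the Planck-scale terms by many orders of magnitude. A bound on the total error thus says nothing about the effect being sought. We need a bound on the *difference* between deformed and undeformed evolution which scales with $\varepsilon$.

## IV. Canonical quantisation

Let $\mathring e_a$ be a regular orthonormal triad of $h_{ij}$. Boosting it gives an orthonormal triad orthogonal to $d$,

$$
e_a=\mathring e_a+\frac{\gamma\mathcal A_a}{c}\,n+\frac{\gamma^2}{1+\gamma}\frac{\mathcal A_a\mathcal A^b}{c^2}\,\mathring e_b. \tag{6}
$$

Write the total energy as $Mc^2+H$, with $H$ and $\pi_i$ of order one. Then

$$
-n^\mu\pi_\mu=\frac{Mc^2+H+N^i\pi_i-e\phi_e}{Nc},\qquad e_a^\mu\pi_\mu=\pi_a-M\mathcal A_a+O(c^{-2}).
$$

Inserting these expressions into Eq. (4) yields

$$
H=\frac{h^{ij}\pi_i\pi_j}{2M}-N^i\pi_i+M\Phi+e\phi_e+w(|\pi-M\mathcal A|)+O(1/c).
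$$

We quantise on half-densities. With $\hat\pi_i=-i\partial_i-eA_i$, define

$$
X_a=h^{1/4}\mathring e_a^{\,i}(\hat\pi_i-M\mathcal A_i)h^{-1/4},\qquad Z=X^*X=\sum_aX_a^*X_a .
$$

The operator $Z(t)$ is a nonnegative magnetic Laplacian, and $\hat k_{\mathcal A}=Z^{1/2}$. The Schrödinger equation is $i\partial_t\Psi=\hat H\Psi$, where

$$
\boxed{\begin{aligned}
\hat H&=\hat H_0+w(Z^{1/2}),\\
\hat H_0&=\frac{1}{2M}h^{-1/4}\hat\pi_i\,h^{1/2}h^{ij}\,\hat\pi_jh^{-1/4}-\tfrac12\{N^i,\hat\pi_i\}+M\Phi+e\phi_e .
\end{aligned}} \tag{7}
$$

For static $h_{ij}$ and at first order in $\ell$, this is Eq. (1).

Appendix A shows that $\hat H(t)$ generates a unitary propagator $U(t,t')$. Following Howland [11], we encode it in the operator $K=i\partial_t-\hat H(t)$ on $L^2(\mathbb R^4,\mathrm dt\,\mathrm d^3x)$, whose unitary group is

$$
(e^{isK}f)(t)=U(t,t-s)f(t-s). \tag{8}
$$

Likewise, we set $K_0=i\partial_t-\hat H_0(t)$.

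## V. Nonrelativistic limit of the deformed Klein–Gordon equation

### A. The wave operator

With $D_\mu=\nabla_\mu-ieA_\mu$, the wave equation associated with Eq. (4) is

$$
\left[g^{\mu\nu}D_\mu D_\nu-M^2c^2-2M\,W(\hat k_\perp)\right]\varphi=0,\qquad \hat k_\perp^2=-D_\mu g_\perp^{\mu\nu}D_\nu. \tag{9}
$$

Equations of this type go back at least to Ref. [17]. As in Ref. [1], the energy has been eliminated from the correction term.

Let $\rho=(N\sqrt h)^{1/2}$. Multiplication by $J=\rho\,e^{iMc^2t}$ maps $L^2(N\sqrt h\,\mathrm dt\,\mathrm d^3x)$ unitarily onto $L^2(\mathbb R^4)$ and removes the rest-mass phase. Define

$$
L_0=\frac{1}{2M}J\left(g^{\mu\nu}D_\mu D_\nu-M^2c^2\right)J^{-1},\qquad (X_c)_a=J(-ie_a^\mu D_\mu)J^{-1}
$$

on the space $\mathcal D$ of functions with all spacetime derivatives in $L^2$. Since $g_\perp^{\mu\nu}=\sum_ae_a^\mu e_a^\nu$, the operator $\hat k_\perp^2$ becomes $Z_c=X_c^*X_c$. We take its Friedrichs extension. Equation (9) then reads $LJ\varphi=0$, with

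$$
L=L_0-\hat W,\qquad \hat W=W(Z_c^{1/2}).
$$

**Lemma 1.** *There are regular spacetime differential operators $P$ and $Y$, of orders two and one, such that*

$$
L_0=K_0+c^{-2}P,\qquad X_c=X+c^{-2}Y. \tag{10}
$$

*Proof.* Set $E=\rho\,(i\partial_t-e\phi_e+N^i\hat\pi_i)\rho^{-1}$. Then $J(in^\mu D_\mu)J^{-1}=(Mc^2+E)/(Nc)$, and so

$$
2ML_0=c^{-2}(Mc^2+E^*)N^{-2}(Mc^2+E)-M^2c^2-\rho^{-1}\hat\pi_i\,\rho^2h^{ij}\,\hat\pi_j\rho^{-1}.
$$

Up to $c^{-2}$ times a regular operator, the first two terms equal $M(E+E^*)-2M^2\Phi$, and $\rho$ may be replaced by $h^{1/4}$ in the third. Conjugation by $\rho$ adds only an imaginary function to $E$. Therefore

$$
\tfrac12(E+E^*)=i\partial_t-e\phi_e+\tfrac12\{N^i,\hat\pi_i\},
$$

which proves the first identity. By Eq. (6),

$$
(X_c)_a=\rho\left[\mathring e_a^{\,i}+\frac{\gamma^2\mathcal A_a\mathcal A^i}{(1+\gamma)c^2}\right]\hat\pi_i\,\rho^{-1}-\frac{\gamma\mathcal A_a}{Nc^2}(Mc^2+E),
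$$

which proves the second. ∎

The operator $Z_c$ preserves $\mathcal D$, and $W$ grows polynomially. Hence $L$ is defined and symmetric on $\mathcal D$. We do not assume that it has a unique self-adjoint extension. Below, $L$ and $L_0$ denote *any* self-adjoint extensions, if necessary on the doubled space $L^2\oplus L^2$, in which we identify $f$ with $(f,0)$. Such extensions always exist, because $L\oplus(-L)$ has equal deficiency indices. The group $e^{isL}$ is the proper-time evolution of the relativistic theory [12].

### B. Convergence

We can now state the main result, which is proved in Appendix A.

**Theorem.** *Let the background and the MDR be as in Sec. II. For every $f\in C_c^\infty(\mathbb R^4)$ and every integer $p\ge1$, there are constants $C$ and $\eta_0$ such that, for all large $c$ and all $s\ge0$,*

$$
\left\|e^{isL}f-e^{isK}f\right\|\le Ce^{\eta_0s}\left(\frac{\varepsilon}{c}+\frac1{c^2}\right), \tag{11}
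$$

$$
\left\|\left(e^{isL}-e^{isL_0}\right)f-\left(e^{isK}-e^{isK_0}\right)f\right\|\le Ce^{\eta_0s}\left(\frac{\varepsilon}{c}+\frac1{c^{2p}}\right). \tag{12}
$$

*The constants depend only on $f,p,M,e,\nu,\varepsilon_0$ and the bounds on the background. They do not depend on $c$, on $\varepsilon$, on the particular $W$, or on the extensions.*

For $\eta>0$, the resolvent $(L+i\eta)^{-1}$ is the Feynman propagator with a finite width [13]. It solves the sourced Eq. (9) with $M^2c^2$ replaced by $M^2c^2-2iM\eta$. By Eq. (8), its counterpart is the retarded Schrödinger propagator,

$$
\left[(K+i\eta)^{-1}f\right](t)=-i\int_{-\infty}^te^{-\eta(t-t')}\,U(t,t')f(t')\,\mathrm dt' .
$$

**Corollary.** *For every $\eta>0$ and $f\in L^2(\mathbb R^4)$, the difference $(L+i\eta)^{-1}f-(K+i\eta)^{-1}f$ tends to zero as $c\to\infty$. For $f\in C_c^\infty$ and $\eta>\eta_0$, Eqs. (11) and (12) hold for the resolvents, with $Ce^{\eta_0s}$ replaced by $C/(\eta-\eta_0)$.*

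*Proof.* Use $(L+i\eta)^{-1}=-i\int_0^\infty e^{-\eta s}e^{isL}\,\mathrm ds$ and its analogues. The rates follow by integration. The first statement follows from dominated convergence and the density of $C_c^\infty$. ∎

These results have the following consequences.

- The two routes agree on evolving backgrounds, for deformations of any bounded size. No splitting into positive and negative frequencies has been assumed.
- The left-hand side of Eq. (12) is the error in the predicted signal. It is $O(\varepsilon/c)$ whenever $\varepsilon$ exceeds some power of $1/c$, however high. Post-Newtonian terms which do not involve the deformation cancel to every order.
- The Hamiltonian (7) remains valid in the far infrared. Only perturbation theory in $\ell$ fails there.
- The rate $\varepsilon/c$ is optimal within the class (5). On flat space with $\mathcal A=0$, the choice $w=0$, $r=\varepsilon k^2/c$ attains it.

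## VI. Application: the linear term in nuclei

Among the models of Ref. [1], the term $\ell M^2k$ is the one for which laboratory tests matter most. It is smaller than the mass term by a factor $\ell k$, even for cosmic rays. Being nonanalytic in $k_i$, it is also absent from local effective field theories.

We make the assumptions behind the equivalence-principle bound of Ref. [1]. The MDR applies to each nucleon, the interactions are undeformed, and there is a preferred frame, which we take to be that of the cosmic microwave background. Each nucleon then contributes

$$
\delta H=-\tfrac12\xi_1\ell Mc^2\,|\mathbf k-\mathbf q|,\qquad \mathbf q=M\boldsymbol{\mathcal A}.
$$

Since $qc\simeq1.2$ MeV is far below nuclear momenta, we expand

$$
|\mathbf k-\mathbf q|=k-\frac{\mathbf q\cdot\mathbf k}{k}+\frac{q^2}{2k}-\frac{(\mathbf q\cdot\mathbf k)^2}{2k^3}+\dots
$$

This is legitimate in expectation values, because the momentum distribution is smooth and $1/k$ is locally integrable in three dimensions. Odd orders vanish by parity, and the scalar terms shift all magnetic sublevels equally. What remains is the quadrupole

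$$
\delta H_Q=\tfrac14\xi_1\ell M^3c^2\left(\mathcal A_i\mathcal A_j-\tfrac13\mathcal A^2\delta_{ij}\right)\frac{k_ik_j}{k^3}. \tag{13}
$$

Smiciklas *et al.* [18] searched for a quadrupole shift in $^{21}$Ne. They parameterised it as $-c_{ij}k_ik_j/M$ and used the Schmidt model, with a $d_{3/2}$ valence neutron and $\langle k^2\rangle/2M=E_k=5$ MeV. In equatorial coordinates they found

$$
c_{XX}-c_{YY}=(1.4\pm1.7)\times10^{-29}. \tag{14}
$$

The operator (13) has the same angular structure and differs only in its radial moment. In the same model it therefore mimics the traceless part of

$$
c_{ij}=-\frac{\xi_1}{8}\,(\ell Mc)\,\frac{Mc^2}{E_k}\,\big(Mc\langle k^{-1}\rangle\big)\,\frac{\mathcal A_i\mathcal A_j}{c^2}. \tag{15}
$$

Here $E_k$ only undoes the conversion made in Ref. [18]. The inputs are as follows.

- For the neutron, $\ell Mc=7.7\times10^{-20}$ and $Mc^2/E_k=188$.
- An oscillator $0d$ orbital of length $b=1.8$ fm has $\langle k^{-1}\rangle=16b/(15\sqrt\pi)$, so that $Mc\langle k^{-1}\rangle=5.2$.
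- The microwave dipole [19] gives $\mathcal A/c=1.23\times10^{-3}$, along the axis $(-0.971,\,0.207,\,-0.121)$.

Equation (15) then predicts $c_{XX}-c_{YY}=-1.3\times10^{-23}\,\xi_1$. The orbital motion of the Earth changes this value by less than 20%. Allowing for that, Eq. (14) gives, at two standard deviations,

$$
|\xi_1|\lesssim5\times10^{-6}. \tag{16}
$$

Under the same physical assumptions, Ref. [1] obtained $|\xi_1|\lesssim10$. Without a preferred frame, cold-atom recoil [4] and a preliminary oscillator estimate [1] constrain $|\xi_1|$ at the level of a few and of $10^{-1}$, respectively. Atomic spectroscopy has also been studied recently [20]. Equation (16) does not apply in that setting, since the shift (13) vanishes for $\mathcal A=0$.

The main uncertainty in Eq. (16) is the nuclear matrix element. Core polarisation strongly suppresses the corresponding moment of $k_ik_j$ [21]. The moment of $k_ik_j/k^3$ could likewise be smaller by one or two orders of magnitude, and the bound would weaken in proportion. For $|\xi_1|\sim1$ to survive, however, the suppression would have to exceed five orders of magnitude. A strong accidental cancellation would also be needed in $^{201}$Hg, for which $c_{ij}$ is limited at the $10^{-27}$ level [22].

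## VII. Conclusion

We have proved that the deformed Klein–Gordon equation (9) reduces to the canonically quantised Hamiltonian (7). The result covers time-dependent geometries, preferred frames with vorticity, and deformations treated to all orders in the Planck length. It also bounds the error in the Planck-scale signal itself, which is the quantity that low-energy experiments constrain. For nucleons moving through a preferred frame, the Hamiltonian predicts a quadrupole shift which existing data constrain well beyond the Planck scale, subject to the nuclear model.

The theorem concerns one scalar particle in smooth, bounded fields, at finite proper time or nonzero width. It does not cover the limit $\eta\to0$ at fixed $c$, or wave equations which retain explicit powers of the energy operator in the correction. On the phenomenological side, a many-body calculation of the matrix element of Eq. (13) would turn the estimate (16) into a precise limit.

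## Appendix A: Proof of the theorem

The symbol $\lesssim$ hides constants of the form $Ce^{Cs}$, with the dependence allowed in the theorem. A dot denotes $\partial_t$, and $\mathsf H^m$ is the Sobolev space on $\mathbb R^3$.

For a family of spatial operators $B(t)$, we write $B=\mathcal O(a)$ if, for every $m$, there is an $m'$ such that $\|B(t)\|_{\mathsf H^{m'}\to\mathsf H^m}\lesssim a$ uniformly in $t$. By uniform ellipticity, $\|(1+Z)^m\,\cdot\,\|$ is equivalent to the norm of $\mathsf H^{2m}$. Thus a function of $Z$ which is bounded by $a(1+Z)^q$ is $\mathcal O(a)$.

### 1. Smoothing the square root

Let $R=(Z+\lambda^2)^{-1}$. The spectral theorem gives

$$
Z^{1/2}=\frac2\pi\int_0^\infty(1-\lambda^2R)\,\mathrm d\lambda,\qquad 0\le1-\lambda^2R\le1. \tag{A1}
$$

Let $S$ be the same integral restricted to $\lambda\ge1/c$. Then $S=\mathcal O(1)$ and $Z^{1/2}-S=\mathcal O(1/c)$.

For $j\ge1$, the derivative $\partial_t^jR$ is a sum of products of between $2$ and $j+1$ resolvents, separated by derivatives of $Z$. Since $R=\mathcal O(\lambda^{-2})$, we have

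$$
\lambda^2\partial_t^jR=\begin{cases}\mathcal O(\lambda^{-2j}),&\lambda\le1,\\ \mathcal O(\lambda^{-2}),&\lambda\ge1.\end{cases} \tag{A2}
$$

Integration gives $\partial_t^jS=\mathcal O(c^{2j-1})$.

Define $\hat w_S$ by replacing each odd power $Z^{m+1/2}$ in $w(Z^{1/2})$ with $SZ^m$. Set $\hat H_S=\hat H_0+\hat w_S$ and $K_S=i\partial_t-\hat H_S$. Then

$$
\hat w_S=\mathcal O(\varepsilon),\qquad \partial_t^j\hat w_S=\mathcal O(\varepsilon c^{2j-1})\quad(j\ge1),\qquad \hat H-\hat H_S=\mathcal O(\varepsilon/c). \tag{A3}
$$

### 2. The Schrödinger propagators

**Lemma 2.** *The Hamiltonians $\hat H_0,\hat H_S,\hat H$ generate unitary propagators $U_0,U_S,U$. Over time intervals of length at most $s$, each is $\mathcal O(1)$, and*

$$
U_S-U_0=\mathcal O(\varepsilon),\qquad U-U_S=\mathcal O(\varepsilon/c). \tag{A4}
$$

*Proof.* Expanding $Z$ shows that $\hat H_0=Z/2M+V$, where

$$
V=\tfrac12\{\mathcal A^i-N^i,\hat\pi_i\}-\tfrac12M\mathcal A^2+M\Phi+e\phi_e
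$$

is regular, symmetric and of first order. Each of the three Hamiltonians is thus $V$ plus a real, polynomially bounded function of $Z$. This function commutes with $\Lambda=(1+Z)^m$. Along a solution,

$$
\frac{\mathrm d}{\mathrm dt}\|\Lambda\Psi\|^2=2\,\mathrm{Re}\,\big\langle\Lambda\Psi,\,(\dot\Lambda+i[V,\Lambda])\Psi\big\rangle\le C\|\Lambda\Psi\|^2,
$$

because $\dot\Lambda+i[V,\Lambda]$ is regular and of order $2m$. The constant does not involve $w$, and Gronwall's inequality gives the Sobolev bounds.

For existence, note first that the Hamiltonians are continuous in $t$. Indeed, $Z^{1/2}$ is a uniform limit of the smooth truncations of Eq. (A1). Now multiply the Hamiltonian on both sides by $(1+\delta Z)^{-q}$, with $q$ large enough to make it bounded. The same estimate holds uniformly in $\delta$, and the regularised Hamiltonian differs from the original by $\mathcal O(\delta)$. By Duhamel's formula, the regularised solutions with smooth data converge in every $\mathsf H^m$ as $\delta\to0$. The limit defines the unitary propagator.

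Finally, Eq. (A4) follows from Duhamel's formula and Eq. (A3). ∎

### 3. Time derivatives

Call $u\in\mathcal D$ *tame of size $a$* if, for all $j$ and $m$,

$$
\|\partial_t^ju\|_{L^2(\mathbb R;\mathsf H^m)}\lesssim a\,c^{\max(2j-3,\,0)} .
$$

Regular spatial operators preserve tameness.

**Lemma 3.** *The group $e^{isK_0}$ maps bounded subsets of $\mathcal D$ to bounded subsets, uniformly in $c$. Moreover, $y=(e^{isK_S}-e^{isK_0})f$ is tame of size $\varepsilon$.*

*Proof.* We differentiate Eq. (8) repeatedly, using

$$
\partial_tU_S(t,t-s)=-i\hat H_S(t)\,U_S(t,t-s)+i\,U_S(t,t-s)\,\hat H_S(t-s).
$$

The $j$th derivative is a finite sum of products. Each contains one propagator, one derivative of $f$, and factors $\partial_t^{a_l}\hat H_S$ with $\sum_l(a_l+1)\le j$. The same formula holds for $\hat H_0$. In that case all factors are $\mathcal O(1)$, which proves the first claim.

For $\hat H_S$, a factor with $a_l=0$ is $\mathcal O(1)$, and one with $a_l\ge1$ is $\mathcal O(c^{2(a_l+1)-3})$. A product therefore costs at most $c^{\max(2j-3,0)}$. Subtract the two formulas and telescope each difference of products. Every resulting term contains either $U_S-U_0$ or some $\partial_t^{a}\hat w_S$ with $a\ge0$. By Eqs. (A3) and (A4), this supplies the factor $\varepsilon$. ∎

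### 4. Comparing the relativistic and nonrelativistic operators

**Lemma 4.** *If $u$ is tame of size one, then*

$$
\|(L_0-K_0)u\|\lesssim\frac1c,\qquad \|\hat Wu\|\lesssim\varepsilon,\qquad \|(\hat W-\hat w_S)u\|\lesssim\frac\varepsilon c .
$$

*Proof.* The first bound follows from $L_0-K_0=c^{-2}P$, since $P$ contains at most two time derivatives.

By Eq. (10), both $Z_c^m-Z^m$ and $X_c(Z_c^m-Z^m)$ are finite sums of terms $c^{-2j}B_j$ with $j\ge1$. Here $B_j$ is regular and contains at most $j$ time derivatives. Tameness gives

$$
\|(Z_c^m-Z^m)u\|+\|X_c(Z_c^m-Z^m)u\|\lesssim c^{-2}. \tag{A5}
$$

In particular $\|(1+Z_c)^\nu u\|\lesssim1$. Together with Eq. (5), this proves the second bound and shows that $\|r(Z_c^{1/2})u\|\lesssim\varepsilon/c$. Equation (A5) also controls the even powers in $w$.

For the odd powers, write

$$
(Z_c^{m+1/2}-SZ^m)u=Z_c^{1/2}(Z_c^m-Z^m)u+(Z_c^{1/2}-S)Z^mu .
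$$

The first term is bounded by Eq. (A5), because $\|Z_c^{1/2}v\|=\|X_cv\|$. Since $Z^mu$ is tame, it remains to prove that

$$
\|(Z_c^{1/2}-S)u\|\lesssim1/c \tag{A6}
$$

for every tame $u$ of size one.

Let $R_c=(Z_c+\lambda^2)^{-1}$, and apply Eq. (A1) to $Z_c$. The range $\lambda<1/c$ contributes at most $2\|u\|/(\pi c)$. Hence

$$
\|(Z_c^{1/2}-S)u\|\lesssim\frac1c+\int_{1/c}^\infty\lambda^2\|(R-R_c)u\|\,\mathrm d\lambda. \tag{A7}
$$

By Eq. (A2), $Ru\in\mathcal D$. We may therefore use the resolvent identity

$$
(R-R_c)u=R_c(Z_c-Z)Ru=c^{-2}R_c\,(X_c^*Y+Y^*X)Ru. \tag{A8}
$$

The relativistic resolvent stands on the left, so we need only the spectral bounds $\|R_c\|\le\lambda^{-2}$ and $\|R_cX_c^*\|\le(2\lambda)^{-1}$.

*The range $\lambda\ge1$.* By Eq. (A2), $\lambda^2Ru$ is tame of size one, uniformly in $\lambda$. Equations (A5) and (A8) give $\|(R-R_c)u\|\lesssim c^{-2}\lambda^{-4}$.

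*The range $\lambda\le1$.* The operators $X_a$ span all spatial derivatives. Therefore $\dot X=BX+B'$, with a bounded matrix field $B$ and a bounded vector field $B'$, and

$$
\dot Z=X^*(B+B^*)X+B'^*X+X^*B' .
$$

Insert this into $\dot R=-R\dot ZR$. The bounds $\|R\|\le\lambda^{-2}$, $\|XR\|\le(2\lambda)^{-1}$ and $\|XRX^*\|\le1$ yield

$$
\|\dot R\|\lesssim\lambda^{-3},\qquad\|X\dot R\|\lesssim\lambda^{-2}.
$$

Each of $Y$ and $Y^*$ is a bounded multiple of $\partial_t$ plus a regular first-order spatial operator. All terms in which $\partial_t$ does not act on $R$ are $\lesssim\lambda^{-2}$, since $R=\mathcal O(\lambda^{-2})$. Thus

$$
\|YRu\|\lesssim\lambda^{-3},\qquad\|Y^*XRu\|\lesssim\lambda^{-2},
$$

and Eq. (A8) again gives $\|(R-R_c)u\|\lesssim c^{-2}\lambda^{-4}$.

The integral in Eq. (A7) is therefore $\lesssim c^{-2}\int_{1/c}^\infty\lambda^{-2}\,\mathrm d\lambda=1/c$. This proves Eq. (A6) and the lemma. ∎

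### 5. Completion of the proof

We first approximate the undeformed evolution to high order. Set $v_0=e^{isK_0}f$, and define recursively

$$
v_j(s)=i\int_0^se^{i(s-s')K_0}Pv_{j-1}(s')\,\mathrm ds',\qquad v=\sum_{j=0}^{p-1}c^{-2j}v_j .
$$

By Lemma 3, all spacetime derivatives of the $v_j$ are bounded in $L^2$, uniformly in $c$. By Eq. (10),

$$
(\partial_s-iL_0)v=-ic^{-2p}Pv_{p-1}.
$$

Since $v(s)\in\mathcal D$ and $e^{isL_0}$ is unitary, Duhamel's formula gives

$$
\|e^{isL_0}f-v\|\lesssim c^{-2p}. \tag{A9}
$$

Next, take $y$ from Lemma 3. It satisfies $y(0)=0$ and $(\partial_s-iK_S)y=-i\hat w_Sv_0$. Consequently,

$$
(\partial_s-iL)(v+y)=-ic^{-2p}Pv_{p-1}+i(\hat W-\hat w_S)v_0+i\hat W(v-v_0)-i(L-K_S)y .
$$

The functions $v_0$, $v-v_0$ and $y$ are tame of sizes $1$, $c^{-2}$ and $\varepsilon$. By Lemma 4 and $\varepsilon\le\varepsilon_0$, the four terms on the right are bounded by multiples of $c^{-2p}$, $\varepsilon/c$, $\varepsilon/c^2$ and $\varepsilon/c$. Unitarity of $e^{isL}$ now gives

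$$
\|e^{isL}f-v-y\|\lesssim\varepsilon/c+c^{-2p}. \tag{A10}
$$

By Eq. (A4), $y$ differs from $(e^{isK}-e^{isK_0})f$ by at most a multiple of $\varepsilon/c$ in norm. Combining Eqs. (A9) and (A10) proves Eq. (12). For $p=1$ we have $v+y=e^{isK_S}f$, so Eqs. (A10) and (A4) prove Eq. (11). ∎
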